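\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}\mathrm{r}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Ratio with Optimal Entropy for the\\ Free Order Multiple-Choice Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary hides a number in each of $n$ boxes. We pick an order, open the boxes one at a time, and decide on the spot whether to keep each number. At most $k$ numbers may be kept, and their sum should be close to the sum of the $k$ largest. This is the \emph{free order multiple-choice secretary problem}. A uniformly random order permits the competitive ratio $1-\Theta(1/\sqrt k)$, but it costs $\Theta(n\log n)$ random bits. The best low-entropy result so far, by Hajiaghayi, Kowalski, Krysta and Olkowski (IJCAI'24), is ratio $1-O(\sqrt{\log k/k})$ with entropy $O(\log\log n)$, for $k<\log n/\log\log n$.

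We remove the factor $\sqrt{\log k}$ and the restriction on $k$. For every $k\le n$, a deterministic multiple-threshold algorithm attains the optimal ratio $1-O(1/\sqrt k)$ on a distribution of orders that has entropy $\log\log n+2\log k+O(1)$ and is computable in deterministic polynomial time.

We also determine the trade-off between ratio and randomness. For $k\le n/2$ and $\eps$ between $\Theta(1/\sqrt k)$ and a small absolute constant, the least number of orders that permits ratio $1-\eps$ is $\Theta(\eps^{-2}\log(n/k))$, and the least entropy is
\[
(1-\Theta(\eps))\log\log(n/k)+2\log(1/\eps)\pm O(1).
\]
The lower bounds apply to all algorithms, including those that read labels and numerical values and have unlimited internal randomness. In particular, entropy $O(\log\log n)$ is compatible with the optimal ratio exactly when $k$ is polylogarithmic in $n$.

\medskip\noindent
{\bf Keywords:} free order, multiple-choice secretary, entropy, derandomization, online algorithms
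\end{abstract}

\tableofcontents

\section{Introduction}

Many online selection problems are hopeless in a worst-case order and tractable in a random one. The standard example is the secretary problem~\cite{Lindley,Dynkin}. In its multiple-choice version~\cite{HKP}, a uniformly random order lets an algorithm collect a $1-O(1/\sqrt k)$ fraction of the value of the best $k$ items, and this is best possible in general~\cite{Kleinberg}. If the decision maker has to produce the order, then randomness is a resource, and one wants to know how much of it this guarantee needs.

\medskip\noindent
{\bf Free-order secretary.}
Kesselheim, Kleinberg and Niazadeh~\cite{KKN} began the study of this question. They showed that for a single choice and comparison-based algorithms, entropy $\Theta(\log\log n)$ is necessary and sufficient for a constant success probability. For very slowly growing $k$ they obtained ratio $1-O(k^{-1/3})-o(1)$. Hajiaghayi, Kowalski, Krysta and Olkowski~\cite{HKKO,HKKO22} improved the ratio to $1-4\sqrt{\log k/k}$ and the range to $k<\log n/\log\log n$, still with entropy $O(\log\log n)$ and a polynomial-time construction. To our knowledge, theirs is the strongest result to date. It leaves the following questions.
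\begin{quote}
\em Can a low-entropy order give the optimal ratio $1-O(1/\sqrt k)$, and can it do so for every $k$? How does the entropy required for ratio $1-\eps$ depend on $n$, $k$ and $\eps$?
\end{quote}
We answer the first question affirmatively, and we answer the second with matching bounds for small $\eps$. Table~\ref{tab} compares the results, and Section~\ref{sec:results} states them precisely.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
& ratio & entropy & range of $k$ & ref.\\ \hline\hline
upper & $1-O(k^{-1/3})-o(1)$ & $O(\log\log n)$ & $O((\log\log\log n)^a)$ & \cite{KKN}\\
bounds & $1-4\sqrt{\log k/k}$ & $O(\log\log n)$ & $<\log n/\log\log n$ & \cite{HKKO}\\
& $1-O(1/\sqrt k)$ & $\log\log n+2\log k+O(1)$ & all & Cor.~\ref{cor:main}\\
& $1-\eps$ & $\log\log\frac{2n}{k}+2\log\frac1\eps+O(1)$\,$^*$ & $\Omega(\eps^{-2})$ & Thm.~\ref{thm:main}\\ \hline
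lower & $1-\eps$ & $\frac{1-\eps}{9}\log\log n$ & $\le\log^a n$ & \cite{HKKO}\\
bounds & $1-\eps$ & $\Omega(\min\{\log\frac1\eps,\log\frac n{2k}\})$\,$^{**}$ & $<n/2$ & \cite{HKKO}\\
& $1-\eps$ & $(1-O(\eps))\log\log\frac nk+2\log\frac1\eps-O(1)$ & $\eps^{-2}\le k\le n/2$ & Thm.~\ref{thm:lower}\\ \hline
\end{tabular}
\caption{Bounds for the free order $k$-secretary problem; $a\in(0,1)$ is a constant. $^*$The set of orders is found by randomized preprocessing. $^{**}$Only for wait-and-pick (single-threshold) algorithms.}
\label{tab}
\end{table}

\subsection{Preliminaries}

\noindent{\bf Notation.}
We write $[n]=\{1,\dots,n\}$ for the boxes and $\Pi_n$ for the set of their orders. The symbol $\log$ denotes the binary logarithm. The Shannon entropy of a distribution $\cD$ on $\Pi_n$ is $\cH(\cD)$. A multi-set $\cL\subseteq\Pi_n$ is identified with the uniform distribution on it, whose entropy is at most $\log|\cL|$.

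\medskip\noindent{\bf Problem.}
An adversary who knows the algorithm fixes values $v(x)\ge0$ for $x\in[n]$. The algorithm draws an order from its distribution $\cD$ before it sees any value. It opens the boxes in this order and irrevocably accepts at most $k$ of them. (To accept exactly $k$, it can take all remaining boxes once their number equals the unused budget, which loses nothing.) Boxes are ranked by value with ties broken by label, and rank $1$ is the best. The set of the $\min\{r,n\}$ best boxes is denoted $T_r$.

\medskip\noindent{\bf Competitive ratio.}
Let $v(S)=\sum_{x\in S}v(x)$ and $\OPT=v(T_k)$, and let $\Acc$ be the accepted set. The algorithm is \emph{$\alpha$-competitive} if $\E[v(\Acc)]\ge\alpha\cdot\OPT$ for every choice of values.

\medskip\noindent{\bf Threshold algorithms.}
As in~\cite{HKKO}, a \emph{multiple-threshold algorithm} cuts the order into consecutive phases at fixed checkpoints. At each checkpoint it computes a threshold from what it has seen. During the next phase it accepts every box that beats the threshold, as long as budget remains.

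\medskip\noindent{\bf Concentration bounds.}
We use Chebyshev's inequality and three standard tail bounds. First, if $N$ counts the members of a fixed set $S$ that occupy $pn$ fixed positions of a uniformly random order, then
\begin{equation}\label{eq:bern}
\Prob\big[\,|N-p|S||\ge d\,\big]\le 2\exp\Big(-\frac{d^2}{2p|S|+2d/3}\Big)\qquad(d>0).
\end{equation}
This is Bernstein's inequality, which holds for sampling without replacement by \cite[Theorem~4]{Hoeffding}. Second, $\Prob[\mathrm{Bin}(\ell,\delta)>2\delta\ell]\le e^{-\delta\ell/3}$. Third, a sum of at most $m$ independent uniform signs exceeds $d$ in absolute value with probability at most $2e^{-d^2/(2m)}$.

\section{Our results and techniques}\label{sec:results}

\noindent{\bf Main contribution: algorithmic results.}
Throughout, $C=2^{17}$ and $K=2^{25}$. We have not tried to optimize these constants.

\begin{theorem}\label{thm:main}
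Let $k\le n$ and $C/\sqrt k\le\eps<1$. There is a deterministic multiple-threshold algorithm that is $(1-\eps)$-competitive when its order is drawn uniformly from either of the following multi-sets.
\begin{enumerate}
\item[(a)] A multi-set of $O\big(\eps^{-2}\log\frac{2n}{k}\big)$ orders. A randomized polynomial-time procedure outputs such a multi-set with probability at least $0.99$.
\item[(b)] A multi-set of $O\big(\eps^{-4}\log\frac{2n}{\eps k}\big)$ orders that is computable in deterministic time $\mathrm{poly}(n)$.
\end{enumerate}
\end{theorem}

The randomness of the procedure in (a) is spent once. A successful output works for all values, and each run of the algorithm only draws one member of it. Setting $\eps=C/\sqrt k$ gives the following statement, which is trivial for $k\le C^2$.

\begin{corollary}\label{cor:main}
For every $k\le n$, a deterministic multiple-threshold algorithm achieves ratio $1-O(1/\sqrt k)$ on a multi-set of orders that is computable in deterministic time $\mathrm{poly}(n)$ and has entropy at most $\log\log n+2\log k+O(1)$. The same ratio is achieved on some multi-set of entropy at most $\log\log(2n/k)+\log k+O(1)$.
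\end{corollary}

\noindent{\bf Comparison with previous results.}
In the range $k<\log n/\log\log n$ of \cite[Theorem~1]{HKKO}, Corollary~\ref{cor:main} keeps the deterministic algorithm, the deterministic polynomial-time construction and the entropy $O(\log\log n)$. It lowers the loss from order $\sqrt{\log k/k}$ to order $1/\sqrt k$. The entropy remains $O(\log\log n)$ for all polylogarithmic $k$, and the corollary continues to hold for all larger $k$. The loss $1/\sqrt k$ cannot be improved in general by any distribution of orders: the adversary can shuffle the labels, and then the bound for uniform orders~\cite{Kleinberg,AWY} applies.

\medskip\noindent{\bf Technical contributions: upper bounds.}
The construction of~\cite{HKKO} preserves the probabilities of success events that involve $k$ boxes at once, and enumerating these events is what limits $k$. We ask much less of the order. The proof has four steps.

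\smallskip\noindent{\bf 1. Regular distributions} (Section~\ref{sec:regular}). We require that no box is often near the front. We also require a second-moment type bound on how many members of a set fall in each of a few windows of positions. The latter is a variant of the defining property of randomness extractors (see~\cite{RT}).

\smallskip\noindent{\bf 2. Small regular multi-sets} (Section~\ref{sec:construct}). Random orders give regular multi-sets of optimal size. Almost pairwise independence, in the spirit of~\cite{NN}, is also enough, and we obtain it by conditional expectations.

\smallskip\noindent{\bf 3. Dimension reduction} (Section~\ref{sec:lift}). Regularity survives when boxes are replaced by blocks. This reduces every $k$ to the case $k=\Theta(\eps^{-2})$.

\smallskip\noindent{\bf 4. An algorithm that needs only regularity} (Section~\ref{sec:algo}). The first half of our algorithm uses the doubling scheme of~\cite{Kleinberg,AWY}, as presented in~\cite{GS}. We drop the safety margin in the thresholds, which is the source of the factor $\sqrt{\log k}$ in~\cite{HKKO}. The budget may then run out early, and regularity does not prevent this from happening precisely on the orders in which a very valuable box comes late. So in the second half we inspect the budget at checkpoints that approach the end geometrically, and we move to a higher threshold when it is low. This protects the best $k/8$ boxes individually. The remaining boxes of $T_k$ are cheap enough that it suffices to count how many are missed.

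\medskip\noindent{\bf Lower bounds.}

\begin{theorem}\label{thm:lower}
Let $k\le n/2$ and $1/\sqrt k\le\eps<1$. Suppose that an algorithm, with arbitrary internal randomness, draws its order from $\cD$ and is $(1-\eps)$-competitive. Then
\[
\cH(\cD)\ \ge\ (1-K\eps)\log\log(n/k)+2\log(1/\eps)-53 .
\]
If moreover $\eps\le1/(2K)$, then the support of $\cD$ has more than $\log(n/k)/(2K\eps)^2$ orders.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $k\le n/2$ and $2C/\sqrt k\le\eps\le1/(2K)$. Among all $(1-\eps)$-competitive algorithms, the least support size of the order is $\Theta(\eps^{-2}\log(n/k))$, and its least entropy is
\[
(1-\Theta(\eps))\log\log(n/k)+2\log(1/\eps)\pm O(1).
\]
\end{corollary}

In particular, for $k\le n/2$, ratio $1-O(1/\sqrt k)$ requires entropy $\log k-O(1)$. So the polylogarithmic range of $k$ in which Corollary~\ref{cor:main} gives entropy $O(\log\log n)$ cannot be extended. The lower bounds of~\cite{HKKO} need either $k\le\log^a n$ or a wait-and-pick algorithm. The first of them also covers large constant $\eps$, where Theorem~\ref{thm:lower} says nothing.

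\medskip\noindent{\bf Technical contributions: lower bounds.}
The bounds in \cite{KKN,HKKO} for general algorithms rest on semitone sequences. Ours starts from a three-valued instance of the kind used to prove the $1/\sqrt k$ barrier~\cite{Kleinberg,AWY}: boxes of medium value are worth taking only if there are fewer than about $k$ boxes of high value. We attach a random sign to each likely order. The sign slightly raises or lowers the density of high values in the second half of that order. Random signs on the seeds also underlie the extractor lower bound of Radhakrishnan and Ta-Shma~\cite{RT}, which has the same form $\eps^{-2}\log(n/k)$.

That bound does not apply here, because an algorithm is not confined to counting. It sees the labels of the high boxes and can try to infer the signs. We arrange that flipping the sign of the order in use, together with a change in the total number of high boxes, leaves the law of the first half exactly the same.

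\section{Further related work}

\noindent{\bf Secretary problem.}
Gupta and Singla~\cite{GS} survey random-order models. Jaillet, Soto and Zenklusen~\cite{JSZ} introduced the free order model for matroid secretary problems. They allow the order to be chosen adaptively, whereas we follow~\cite{KKN,HKKO} and draw it in advance. An additive $\Theta(\sqrt k)$ version of the bounds for uniform orders appears in~\cite{MMSWW}.

\medskip\noindent{\bf Known distributions.}
Arsenis, Drosis and Kleinberg~\cite{ADK} study prophet inequalities in which the order must come from a small prescribed set. Revising a policy at a few times that accumulate near the end of the horizon is a familiar device in revenue management~\cite{BW}. The checkpoints in the second half of our algorithm are of this kind.

\section{Regular distributions of orders}\label{sec:regular}

In Sections~\ref{sec:regular}--\ref{sec:analysis}, $q\ge16$ is a power of two, $\delta=1/q$, and $k\le n$ are both multiples of $q$. Divisibility is removed in Section~\ref{sec:proofmain}.

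The box in position $i$ arrives at \emph{time} $i/n$. Let $\cP=\{\delta,2\delta,4\delta,\dots,1/2\}$. The \emph{windows of length} $p\in\cP$ are the time intervals
\[
(0,p],\qquad (p,2p],\qquad (1-2p,1-p],\qquad (1-p,1].
\]
Each contains exactly $pn$ positions, and there are at most $4\log q$ windows in total. For a set $S$ of boxes and a window $I$ of length $p$, let $N(S,I)$ be the number of members of $S$ that arrive in $I$, and put
\[
\err(S,I)=\frac{N(S,I)-p|S|}{pk}.
\]
We measure errors with the Huber function: $\psi(z)=z^2$ for $|z|\le1$, and $\psi(z)=2|z|-1$ otherwise. It is convex and increasing in $|z|$, and $\psi(z)\le z^2$ everywhere.

\begin{definition}
A distribution on $\Pi_n$ is \emph{$(k,\delta)$-regular} if:
\begin{enumerate}
\item[(R1)] every box arrives in $(0,\delta]$ with probability at most $2\delta$;
\item[(R2)] $\E\,\psi(\err(S,I))\le\delta^2/p$ for every set $S$ with $|S|\le2k$ and every window $I$ of length $p$.
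\end{enumerate}
\end{definition}

By Markov's inequality, (R2) gives
\begin{equation}\label{eq:tail}
\Prob\big[\,|\err(S,I)|\ge u\,\big]\le\frac{\delta^2}{pu^2}\qquad(0<u\le1).
\end{equation}

\section{Small regular multi-sets via concentration bounds}\label{sec:construct}

\subsection{A randomized construction}

\begin{lemma}\label{lem:random}
Let $k\ge30q^2$ and $\ell\ge4k\ln(en/k)$. With probability at least $0.99$, a multi-set of $\ell$ independent uniformly random orders is $(k,\delta)$-regular.
\end{lemma}

\begin{proof}
Fix $S$ with $|S|\le2k$ and a window $I$ of length $p$. For one uniform order and $z>0$, inequality~\eqref{eq:bern} gives
\[
\Prob\big[|\err(S,I)|\ge z\big]\le2\exp\Big(-\frac{pkz^2}{4+2z/3}\Big)\le2\exp\big(-pk\,\psi(z)/5\big).
\]
The second step is clear for $z\le1$. For $z>1$ it follows from $5z^2-(2z-1)(4+2z/3)=\frac{11}{3}(z-1)^2+\frac13>0$. Thus $Y=pk\,\psi(\err(S,I))$ satisfies $\Prob[Y\ge y]\le2e^{-y/5}$, and
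\[
\E e^{Y/10}\le1+\int_0^\infty\tfrac1{10}e^{y/10}\cdot2e^{-y/5}\,dy=3 .
\]
Condition (R2) fails for $(S,I)$ exactly when the average of $Y$ over the $\ell$ orders exceeds $\delta^2k$. Since $\delta^2k\ge30$, this has probability at most $(3e^{-3})^\ell\le e^{-\ell}$. The number of sets $S$ is
\[
\sum_{i\le2k}\binom ni\le(n/k)^{2k}(1+k/n)^n\le(en/k)^{2k},
\]
and there are at most $4\log q\le e^k$ windows. So (R2) fails with probability at most $(en/k)^{3k}e^{-\ell}\le e^{-k}$.

Condition (R1) fails with probability at most $ne^{-\delta\ell/3}$. As $\delta k\ge5\sqrt k$, this is at most $n(en/k)^{-6\sqrt k}\le ke^{-6\sqrt k}$. The two failure probabilities sum to less than $0.01$.
\end{proof}

\subsection{A deterministic construction}

We use conditional expectations with a pessimistic estimator~\cite{Raghavan,Young}, as is also done in~\cite{HKKO}. Each of our tests involves at most two boxes, so there are only polynomially many tests, whatever $k$ is.

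\begin{lemma}\label{lem:det}
Let $k\ge30q^2$. A $(k,\delta)$-regular multi-set of $O(q^4\log n)$ orders can be computed in deterministic time $\mathrm{poly}(n)$.
\end{lemma}

\begin{proof}
Let $\beta=\delta^2/8$. For a window $I$ of length $p$, let $X_x$ indicate that box $x$ arrives in $I$, and let $W_{xy}=(X_x-p)(X_y-p)$. A bar denotes an average over the multi-set. We will ensure that, for every window,
\begin{equation}\label{eq:pair}
\overline{X_x}\le2p\quad\text{for all }x,\qquad\qquad \overline{W_{xy}}\le\beta p\quad\text{for all }x\ne y .
\end{equation}
The first condition contains (R1). It also gives $\overline{W_{xx}}=p^2+(1-2p)\overline{X_x}\le2p$. Hence for $|S|\le2k$,
\[
\overline{\err(S,I)^2}=\frac1{p^2k^2}\sum_{x,y\in S}\overline{W_{xy}}\le\frac{4kp+4k^2\beta p}{p^2k^2}=\frac{4/k+\delta^2/2}{p}\le\frac{\delta^2}{p},
\]
which implies (R2).

To each inequality in~\eqref{eq:pair} we attach a positive function $\xi$ of a single order, called its \emph{test}. Expectations below refer to a uniformly random order.
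\begin{itemize}
\item For a box $x$, let $\xi=2^{X_x}$. Then $\E\xi=1+p\le e^p$.
\item For a pair $x\neq y$, let $\theta=\beta/(2p)\le1$ and $\xi=1+\theta W_{xy}+\theta^2W_{xy}^2\ge e^{\theta W_{xy}}$. The indicators $X_x,X_y$ are negatively correlated, so $\E W_{xy}\le0$. Since $(X_x-p)^2=p^2+(1-2p)X_x$, we also have $\E W_{xy}^2\le(p(1-p))^2\le p^2$. Hence $\E\xi\le1+\theta^2p^2\le e^{\beta^2/4}$.
\end{itemize}
There are $Q\le4n^3$ tests. Take an integer $\ell=O(q^4\log n)$ with $\ell\ge4\beta^{-2}\ln Q$, and define
\[
\Phi(\pi_1,\dots,\pi_\ell)=\sum_{\xi}\prod_{i=1}^\ell\frac{\xi(\pi_i)}{\E\xi}.
\]
For independent uniform orders, $\E\Phi=Q$. Fill the positions of $\pi_1,\dots,\pi_\ell$ one at a time, always choosing a box that minimizes the conditional expectation of $\Phi$. This can be done exactly in polynomial time. Indeed, each product factors over $i$, each factor depends on the positions of at most two boxes, and all numbers are rationals of polynomial length because $q\le n$.

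At the end $\Phi\le Q$, so each product is at most $Q$. Taking logarithms and using $(\ln Q)/\ell\le\beta^2/4$, we obtain
\[
\overline{X_x}\,\ln2\le p+\beta^2/4\le1.1p,\qquad\qquad \theta\,\overline{W_{xy}}\le\beta^2/2=\theta\beta p .
\]
These inequalities imply~\eqref{eq:pair}.
\end{proof}

\section{Dimension reduction}\label{sec:lift}

Split $bm$ boxes into $m$ blocks of size $b$. An order of $[m]$ \emph{lifts} to an order of $[bm]$ by listing the blocks in that order, each in a fixed internal order. The next proof is the usual passage from flat to general sources for extractors~\cite{CG}.

\begin{lemma}\label{lem:lift}
Let $k_0\le m$ be multiples of $q$. The lift of a $(k_0,\delta)$-regular distribution on $\Pi_m$ is $(bk_0,\delta)$-regular on $\Pi_{bm}$.
\end{lemma}

\begin{proof}
Since $q$ divides $m$, a box arrives in a window of the lifted order exactly when its block arrives in that window of the original order. This gives (R1).

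Let $S\subseteq[bm]$ with $|S|\le2bk_0$, and let $y_a$ be the fraction of block $a$ that lies in $S$. Then $y\in[0,1]^m$ and $\sum_ay_a\le2k_0$. The vertices of this polytope are integral, so $y=\sum_i\alpha_i\one_{S_i}$ is a convex combination of indicators of sets $S_i\subseteq[m]$ with $|S_i|\le2k_0$. For every order and every window $I$ of length $p$,
\[
\frac{N(S,I)-p|S|}{pbk_0}=\sum_i\alpha_i\,\frac{N(S_i,I)-p|S_i|}{pk_0}.
\]
Now (R2) follows from the convexity of $\psi$.
\end{proof}

\section{Application to the multiple-choice secretary problem}\label{sec:algo}

\subsection{The algorithm and its probabilistic analysis}\label{sec:analysis}

For $p\in\cP$, let $\tau_p$ be the $(pk)$-th best box among those that arrive in $(0,p]$. Let $\tau^*$ be the $(k/8)$-th best box among those that arrive in $(0,1/2]$. These boxes exist because $k\le n$. To \emph{use} a threshold in an interval means to accept each box of the interval that is better than the threshold, while fewer than $k$ boxes have been accepted.

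\begin{algo}\label{alg}\
\begin{enumerate}
\item Reject all boxes in $(0,\delta]$.
\item For $p=\delta,2\delta,\dots,1/4$, use $\tau_p$ in $(p,2p]$.
\item Set $\sigma:=1/2$. While $\sigma>\delta$ and the unused budget at time $1-\sigma$ is at least $\frac34\sigma k$: use $\tau_{1/2}$ in $(1-\sigma,1-\sigma/2]$, and then set $\sigma:=\sigma/2$.
\item Use $\tau^*$ in $(1-\sigma,1]$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} is $(1-8000\delta)$-competitive on every $(k,\delta)$-regular distribution.
\end{theorem}

Fix the values. Let $\rho_p$ and $\rho^*$ be the ranks of $\tau_p$ and $\tau^*$ among all $n$ boxes. By definition, $\rho_p\le r$ if and only if $N(T_r,(0,p])\ge pk$. A box that arrives after time $p$ beats $\tau_p$ if and only if it belongs to $T_{\rho_p}$. The analogous statements hold for $\tau^*$.

\subsubsection{The good event}

Let $G$ be the event that $|\err(T_r,I)|<1/16$ for all windows $I$ and all $r\in\{5k/16,\,k,\,17k/16\}$. By~\eqref{eq:tail},
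\begin{equation}\label{eq:G}
\Prob[\neg G]\le3\cdot4\cdot256\,\delta^2\sum_{p\in\cP}\frac1p\le6144\,\delta .
\end{equation}

\begin{lemma}\label{lem:good}
On $G$, we have $\rho_p\le17k/16$ for all $p\in\cP$, and every box that beats the threshold in use at its arrival is accepted. In particular, every box of $T_{k/8}$ that arrives after time $\delta$ is accepted.
\end{lemma}

\begin{proof}
We first locate the thresholds. Since $N(T_{5k/16},(0,p])<\frac38pk<pk$, we have $\rho_p>5k/16$. The bound $\rho_p\le17k/16$ is trivial if $17k/16\ge n$. Otherwise it follows from $N(T_{17k/16},(0,p])>pk$. Next, $N(T_{5k/16},(0,1/2])>k/8$ gives $\rho^*\le5k/16$, and $\rho^*\ge k/8$ holds always.

Consequently, in a window of length $p$, at most $\frac98pk$ boxes beat any given $\tau_{p'}$, and at most $\frac38pk$ boxes beat $\tau^*$.

We claim that the unused budget is at least $\frac38\sigma k$ whenever the condition of Step~3 is tested. In Step~2 at most $\frac9{16}k$ boxes beat their thresholds, so the claim holds for $\sigma=1/2$. An iteration of Step~3 starts with budget at least $\frac34\sigma k$ and meets at most $\frac9{16}\sigma k$ boxes that beat $\tau_{1/2}$. It therefore accepts them all and leaves at least $\frac3{16}\sigma k=\frac38\cdot\frac\sigma2k$. This proves the claim.

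In Step~4 at most $\frac38\sigma k$ boxes beat $\tau^*$, so these are all accepted as well. The last assertion holds because every threshold has rank at least $k/8$.
\end{proof}

\subsubsection{Counting the missed boxes}

The windows $(p,2p]$, for $p\in\cP$, partition $(\delta,1]$. Define
\[
D_p=N\big(T_{\rho_p}\triangle T_k,\,(p,2p]\big),\qquad D=\sum_{p\in\cP}D_p .
\]
Thus $D$ counts the boxes that the thresholds $\tau_p$ classify differently from $T_k$.

\begin{lemma}\label{lem:missed}
On $G$, we have $|T_k\setminus\Acc|\le3\delta k+7D$.
\end{lemma}

\begin{proof}
Let $\sigma$ have its final value. By Lemma~\ref{lem:good}, the set of boxes accepted by time $1-\sigma$ differs in at most $D$ boxes from the set of members of $T_k$ that arrive in $(\delta,1-\sigma]$. Therefore
\[
|T_k\setminus\Acc|\le N(T_k,(0,\delta])+D+N(T_k,(1-\sigma,1])\le\tfrac{17}{16}\delta k+D+\tfrac{17}{16}\sigma k .
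\]
Suppose that $\sigma>\delta$. Then the loop stopped for lack of budget, so more than $k-\frac34\sigma k$ boxes were accepted by time $1-\sigma$. On the other hand, that number is at most
\[
k-N(T_k,(1-\sigma,1])+D\le k-\tfrac{15}{16}\sigma k+D .
\]
Hence $\sigma k<\frac{16}3D$. In every case, then, $\sigma k\le\delta k+\frac{16}3D$, and so $|T_k\setminus\Acc|\le\frac{17}8\delta k+\frac{20}3D$.
\end{proof}

\begin{lemma}\label{lem:D}
$\E[D\,\one_G]\le29\,\delta k$.
\end{lemma}

\begin{proof}
Fix $p\in\cP$ and an integer $1\le d\le k$. Let $S_d=T_{k+d}\setminus T_{k-d}$, so that $|S_d|\le2d$. If $D_p\ge3pd$, then one of the following holds.
\begin{itemize}
\item $\rho_p>k+d$. Then $|T_{k+d}|=k+d$ and $N(T_{k+d},(0,p])<pk$, so $\err(T_{k+d},(0,p])<-d/k$.
\item $\rho_p\le k-d$. Then $N(T_{k-d},(0,p])\ge pk$, so $\err(T_{k-d},(0,p])\ge d/k$.
\item $k-d<\rho_p\le k+d$. Then $T_{\rho_p}\triangle T_k\subseteq S_d$, so $N(S_d,(p,2p])\ge3pd$ and $\err(S_d,(p,2p])\ge d/k$.
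\end{itemize}
The three sets do not depend on the order and have size at most $2k$. By~\eqref{eq:tail},
\[
\Prob[D_p\ge3pd]\le a^2/d^2,\qquad\text{where } a=\delta k\sqrt{3/p}.
\]
On $G$ we have $D_p\le N(T_{17k/16},(p,2p])<3pk$. Hence
\[
\E[D_p\one_G]\le3p\Big(1+\sum_{d=1}^k\min\{1,a^2/d^2\}\Big)\le3p(1+2a)=3p+6\sqrt3\,\delta k\sqrt p .
\]
Finally, $\sum_{p\in\cP}p\le1$, $\sum_{p\in\cP}\sqrt p\le1+\sqrt2$ and $\delta k\ge1$. The total is therefore at most $3+26\delta k\le29\delta k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The loss $\OPT-v(\Acc)$ is at most $v(T_k\setminus\Acc)$. We split its expectation into three parts.

The event $\neg G$ contributes at most $6144\delta\cdot\OPT$, by~\eqref{eq:G}. On $G$, a box of $T_{k/8}$ is missed only if it arrives in $(0,\delta]$, so by (R1) these boxes contribute at most $2\delta\cdot\OPT$. Every other box has value at most $8\,\OPT/k$. By Lemmas~\ref{lem:missed} and~\ref{lem:D}, on $G$ those boxes contribute at most $8(3+7\cdot29)\delta\cdot\OPT=1648\delta\cdot\OPT$. The sum is at most $8000\delta\cdot\OPT$.
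\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Now let $k\le n$ be arbitrary and $C/\sqrt k\le\eps<1$. Let $q$ be the least power of two with $q\ge2^{13}/\eps$, and let $\delta=1/q$. Then $q<2^{14}/\eps$, so $k\ge64q^2$. Put
\[
b=\lfloor k/(32q^2)\rfloor,\qquad r=n\bmod qb,
\]
and let $k'$ be the largest multiple of $qb$ that does not exceed $k-r$. We have $32q^2\le k/b\le64q^2$ and $k'>k-2qb\ge(1-\delta/16)k$. The numbers $k_0=k'/b$ and $m=(n-r)/b$ are multiples of $q$, and they satisfy
\[
30q^2\le k_0\le64q^2,\qquad 1\le m/k_0\le2n/k .
\]

Apply Lemma~\ref{lem:random} or Lemma~\ref{lem:det} with $(m,k_0)$ in place of $(n,k)$. The first yields $O(q^2\log(2n/k))$ orders and the second yields $O(q^4\log(qn/k))$ orders. These are the sizes in (a) and (b). Set aside a fixed set $R$ of $r$ boxes. By Lemma~\ref{lem:lift}, the multi-set lifts to a $(k',\delta)$-regular multi-set on the other $n-r$ boxes.

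Place $R$ at the front of every order and accept it, as a phase with threshold $-\infty$. Then run Algorithm~\ref{alg} on the other boxes with budget $k'$. At most $r+k'\le k$ boxes are accepted. Let $\OPT'$ be the total value of the best $k'$ boxes outside $R$. Then $v(R)+\OPT'\ge v(T_{k'})\ge(k'/k)\OPT$. By Theorem~\ref{thm:alg}, the competitive ratio is at least
\[
(1-8000\delta)(1-\delta/16)\ge1-2^{13}\delta\ge1-\eps. \tag*{$\Box$}
\]

\section{Lower bounds for the $k$-secretary problem}

\subsection{Few orders cannot carry much probability}

\begin{lemma}\label{lem:mass}
Let $k\le n/2$ and $2^9/\sqrt k\le\lambda\le1/16$. If a $(1-\eps)$-competitive algorithm draws its order from $\cD$, then every set $J$ of at most $\log(n/k)/(16\lambda)^2$ orders satisfies $\cD(J)\le2^{21}\eps/\lambda$.
\end{lemma}

\begin{proof}
Let $p_j$ be the probability of the order $j\in J$, and let $\bar p=\sum_{j\in J}p_j$. We may assume that all $p_j$ are positive. Set
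\[
A=\tfrac12\ln(n/k),\qquad h=\lfloor k/10\rfloor,\qquad\gamma=\lambda/16,\qquad d=\lfloor\gamma h/4\rfloor .
\]
The hypotheses force $k\ge2^{26}$, and they give
\begin{equation}\label{eq:params}
e^{2A}\ge2,\quad 2\lambda\le\frac A2,\quad |J|\le\frac{A}{64\lambda^2},\quad h\ge\frac k{16},\quad\gamma^2h\ge64,\quad d\ge\frac{\gamma h}8 .
\end{equation}

\smallskip\noindent{\bf Step 1: boxes that tend to come late.}
Let $E_j$ be the set of the first $\lfloor n/2\rfloor$ boxes of order $j$, and let $\chi_j(x)=\one[x\notin E_j]$. The quantity $\sum_jp_j\chi_j(x)$ lies in $[0,\bar p]$, and its average over $x$ is at least $\bar p/2$. It is therefore at least $\bar p/3$ for at least $n/4$ boxes. Fix a set $X$ of $\lfloor n/4\rfloor\ge n/5$ such boxes, so that
\begin{equation}\label{eq:late}
\sum_{j\in J}p_j\chi_j(x)\ge\bar p/3\qquad(x\in X).
\end{equation}
Let $Y=[n]\setminus X$. For every $j$ we have $|E_j\cap Y|\ge\lfloor n/2\rfloor-\lfloor n/4\rfloor\ge n/5\ge|Y|/4$.

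\smallskip\noindent{\bf Step 2: the hard distribution.}
For $g\in\{-1,1\}^J$ and $x\in X$, define
\[
\phi_g(x)=\lambda\sum_{j\in J}g_j\chi_j(x),\qquad w_g(x)=\exp\big(\max\{-A,\min\{A,\phi_g(x)\}\}\big).
\]
Let $Z(g)=\sum_{x\in X}w_g(x)$ and $\mu_g(x)=w_g(x)/Z(g)$. Then $\mu_g$ is a probability distribution on $X$, and
\begin{equation}\label{eq:mu}
\mu_g(x)\le e^{2A}/|X|\le5/k .
\end{equation}
The adversary makes the following choices.
\begin{itemize}
\item It draws $g$ uniformly, and independently it draws $y$ uniformly from $[-2\lambda,2\lambda]$.
\item It forms $B\subseteq X$ by including each $x$ independently with probability $he^y\mu_g(x)$. This probability is at most $1$, by~\eqref{eq:mu} and $e^y\le2$.
\item Independently of the above, it draws a uniformly random pair of disjoint sets $F,M\subseteq Y$ with $|F|=k-h$ and $|M|=d$. Such sets exist because $k-h+d\le k\le|Y|$.
\end{itemize}
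Boxes in $F\cup B$ get value $2$, boxes in $M$ get value $1$, and the rest get value $0$. Call $\OPT-v(\Acc)\ge0$ the \emph{regret}. Since $\OPT\le2k$, the expected regret is at most $2\eps k$.

\smallskip\noindent{\bf Step 3: two instances with the same first half.}
Condition on the algorithm using order $j\in J$. Let $R_j(g,y)$ be the expected regret given also $g$ and $y$. Let $g^+$ and $g^-$ be $g$ with its $j$-th coordinate set to $+1$ and $-1$, respectively, and put
\[
\Delta_j(g)=\ln\big(Z(g^+)/Z(g^-)\big).
\]
We have $w_{g^-}\le w_{g^+}\le e^{2\lambda}w_{g^-}$ on $X$, and the two weight functions agree on $X\cap E_j$. In particular, $\Delta=\Delta_j(g)$ lies in $[0,2\lambda]$. We claim that
\begin{equation}\label{eq:pairregret}
R_j(g^-,y)+R_j(g^+,y+\Delta)\ge\gamma h/64\qquad\text{whenever }\ \gamma-\Delta\le y\le-\gamma .
\end{equation}
Note that both $y$ and $y+\Delta$ then lie in $[-2\lambda,2\lambda]$.

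Under $(g^-,y)$ and $(g^+,y+\Delta)$, the inclusion probabilities of $x$ are
\[
he^yw_{g^-}(x)/Z(g^-)\qquad\text{and}\qquad he^yw_{g^+}(x)/Z(g^-),
\]
respectively. They agree on $X\cap E_j$. So we can couple the resulting sets $B^-$ and $B^+$ so that $B^-\cap E_j=B^+\cap E_j$. Use the same $F$, the same $M$ and the same internal coins in the two runs. The runs are then identical on $E_j$, and they accept the same number $a$ of boxes from $M\cap E_j$.

If $|B^+|\ge h$, the instance with $B^+$ has $\OPT=2k$, so its regret is at least $a$. If $|B^-|\le h-d$, the instance with $B^-$ has at most $k$ boxes of positive value, so its regret is at least $|M\cap E_j|-a$. When both events hold, the two regrets sum to at least $|M\cap E_j|$.

The sizes $|B^\pm|$ are sums of independent indicators, with
\[
\E|B^-|\le he^{-\gamma}\le(1-\gamma/2)h,\qquad(1+\gamma)h\le\E|B^+|\le2h .
\]
By Chebyshev's inequality, the two events fail with total probability at most $(16+2)/(\gamma^2h)<1/2$. They are independent of $M$, and $\E|M\cap E_j|\ge d/4$ by Step~1. The expected sum of the regrets is thus at least $d/8\ge\gamma h/64$, which proves~\eqref{eq:pairregret}.

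The sign $g_j$ is uniform, $y$ has density $1/(4\lambda)$, and regret is nonnegative. Integrating~\eqref{eq:pairregret} over $y$ therefore gives
\begin{equation}\label{eq:Rj}
\E_{g,y}\,R_j(g,y)\ \ge\ \frac{\E_g\Delta_j(g)-2\gamma}{8\lambda}\cdot\frac{\gamma h}{64}.
\end{equation}

\smallskip\noindent{\bf Step 4: a flip usually changes $Z$ noticeably.}
Let $U_g=\{x\in X:|\phi_g(x)|\le A/2\}$. By~\eqref{eq:mu}, the tail bound for random signs and~\eqref{eq:params},
\[
\E_g\,\mu_g(X\setminus U_g)\le e^{2A}\cdot2\exp\Big(-\frac{A^2}{8\lambda^2|J|}\Big)\le2e^{-6A}\le\frac14 .
\]
For $x\in U_g\setminus E_j$, both $\phi_{g^+}(x)$ and $\phi_{g^-}(x)$ lie in $[-A,A]$, so $w_{g^+}(x)=e^{2\lambda}w_{g^-}(x)$. Write $u=\mu_g(U_g\setminus E_j)$. If $g=g^-$, then
\[
e^{\Delta_j(g)}\ge1+(e^{2\lambda}-1)u\ge e^{2\lambda u}.
\]
If $g=g^+$, then
\[
e^{-\Delta_j(g)}\le1-(1-e^{-2\lambda})u\le e^{-\lambda u}.
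\]
In both cases $\Delta_j(g)\ge\lambda u$. Together with~\eqref{eq:late}, this yields
\[
\sum_jp_j\,\E_g\Delta_j(g)\ge\lambda\,\E_g\sum_{x\in U_g}\mu_g(x)\sum_jp_j\chi_j(x)\ge\lambda\cdot\frac34\cdot\frac{\bar p}3=\frac{\lambda\bar p}4 .
\]

Now multiply~\eqref{eq:Rj} by $p_j$ and sum over $j\in J$. Since $2\gamma=\lambda/8$,
\[
2\eps k\ \ge\ \frac{\lambda\bar p/8}{8\lambda}\cdot\frac{\gamma h}{64}\ =\ \frac{\bar p\lambda h}{2^{16}}\ \ge\ \frac{\bar p\lambda k}{2^{20}} .\qedhere
\]
\end{proof}

If the values are required to be distinct, add $\eta x$ to the value of box $x$ and let $\eta\to0$. The coupled runs remain identical on $E_j$, so the lemma is unaffected.

\subsection{Entropy lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=\log(n/k)\ge1$. For every real $t\ge1$,
\begin{equation}\label{eq:spread}
\text{any set of at most $t^2L$ orders has probability at most $K\eps t$.}
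\end{equation}
For $t\le\sqrt k/2^{13}$, this is Lemma~\ref{lem:mass} with $\lambda=1/(16t)$. For larger $t$ it is trivial, because then $K\eps t>1$. Taking $t=1/(2K\eps)$ proves the bound on the support.

If $K\eps>1$, the claimed entropy bound is negative, so assume $K\eps\le1$. List the orders by non-increasing probability, and let $i^*$ be the index of the sampled order. The $i$-th order has probability at most $1/i$, so $\cH(\cD)\ge\E\log i^*$.

By~\eqref{eq:spread} with $t=1$, we have $\Prob[\log i^*>s]\ge1-K\eps$ for $0\le s\le\log L$. With $t=2^{z/2}$, we have $\Prob[\log i^*>\log L+z]\ge1-K\eps2^{z/2}$ for $z\ge0$. Let $z_0=2\log(1/(K\eps))$. Then
\[
\cH(\cD)\ge(1-K\eps)\log L+\int_0^{z_0}\big(1-K\eps2^{z/2}\big)\,dz\ge(1-K\eps)\log L+z_0-\frac2{\ln2}.
\]
Since $z_0=2\log(1/\eps)-50$ and $2/\ln2<3$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
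The lower bounds are Theorem~\ref{thm:lower}. The upper bound on the support is Theorem~\ref{thm:main}(a), since $\log(2n/k)\le2\log(n/k)$.

For the entropy, let $\cL$ be the multi-set of Theorem~\ref{thm:main}(a) for $\eps/2$. Draw from $\cL$ with probability $1-\eps/2$, and otherwise use one fixed order. The ratio is at least $(1-\eps/2)^2\ge1-\eps$. The entropy is at most
\[
1+(1-\eps/2)\log|\cL|\le(1-\eps/2)\log\log(n/k)+2\log(1/\eps)+O(1).\qedhere
\]
\end{proof}

\section{Discussion and conclusions}

For all sufficiently large $k\le n/2$, ratio $1-2C/\sqrt k$ needs exactly $\Theta(k\log(n/k))$ orders. A deterministic, comparison-based threshold algorithm meets this bound, and neither internal randomness nor access to the numerical values does better.

Three questions remain. First, the deterministic construction in Theorem~\ref{thm:main}(b) has entropy within a constant factor of the optimum, but its size grows as $\eps^{-4}$ instead of $\eps^{-2}$. We do not know how to construct a multi-set of optimal size in deterministic polynomial time, or how to certify one efficiently. Second, our constants are large, so the gain in ratio over~\cite{HKKO} is asymptotic in $k$, and the sharp constants are unknown. Third, our lower bound assumes that the order is drawn in advance. It would be interesting to know whether choosing the next box adaptively saves randomness.

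\begin{thebibliography}{99}

\bibitem{AWY} S.~Agrawal, Z.~Wang, Y.~Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research} 62(4):876--890, 2014.

\bibitem{ADK} M.~Arsenis, O.~Drosis, R.~Kleinberg. Constrained-order prophet inequalities. \emph{SODA} 2021, 2034--2046.

\bibitem{BW} P.~Bumpensanti, H.~Wang. A re-solving heuristic with uniformly bounded loss for network revenue management. \emph{Management Science} 66(7), 2020.

\bibitem{CG} B.~Chor, O.~Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. \emph{SIAM J. Comput.} 17(2):230--261, 1988.

\bibitem{Dynkin} E.~B.~Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Math. Dokl.} 4, 1963.

\bibitem{GS} A.~Gupta, S.~Singla. Random-order models. In \emph{Beyond the Worst-Case Analysis of Algorithms}, 234--258. Cambridge University Press, 2020.

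\bibitem{HKP} M.~T.~Hajiaghayi, R.~Kleinberg, D.~C.~Parkes. Adaptive limited-supply online auctions. \emph{EC} 2004, 71--80.

\bibitem{HKKO} M.~T.~Hajiaghayi, D.~R.~Kowalski, P.~Krysta, J.~Olkowski. Online sampling and decision making with low entropy. \emph{IJCAI} 2024, 4080--4088. Full version: arXiv:2111.13203.

\bibitem{HKKO22} M.~T.~Hajiaghayi, D.~R.~Kowalski, P.~Krysta, J.~Olkowski. Optimal algorithms for free order multiple-choice secretary. arXiv:2207.10703, 2022.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.

\bibitem{JSZ} P.~Jaillet, J.~A.~Soto, R.~Zenklusen. Advances on matroid secretary problems: free order model and laminar case. \emph{IPCO} 2013.

\bibitem{KKN} T.~Kesselheim, R.~Kleinberg, R.~Niazadeh. Secretary problems with non-uniform arrival order. \emph{STOC} 2015, 879--888. arXiv:1502.02155.

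\bibitem{Kleinberg} R.~Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. \emph{SODA} 2005, 630--631.

\bibitem{Lindley} D.~V.~Lindley. Dynamic programming and decision theory. \emph{Appl. Statist.} 10:39--51, 1961.

\bibitem{MMSWW} M.~Mahdian, J.~Mao, E.~Sun, K.~Wang, Y.~Wang. Additively competitive secretaries. arXiv:2602.12632, 2026.

\bibitem{NN} J.~Naor, M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.} 22(4):838--856, 1993.

\bibitem{RT} J.~Radhakrishnan, A.~Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. \emph{SIAM J. Discrete Math.} 13(1):2--24, 2000.

\bibitem{Raghavan} P.~Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. Syst. Sci.} 37(2):130--143, 1988.

\bibitem{Young} N.~E.~Young. Randomized rounding without solving the linear program. \emph{SODA} 1995, 170--178.

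\end{thebibliography}
\end{document}
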